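# Self-similar asymptotics and exact energy decay for the dyadic model on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbato, Bianchi, Flandoli and Morandin proved that non-negative solutions of the unforced inviscid dyadic model on a tree have energy $E(t)\le C/t^2$. We prove that $tX(t)$ converges in $\ell^2$ to a self-similar profile, and we identify $\lim t^2E(t)$ for every non-negative initial datum. This holds for a larger class of trees and coefficients. For homogeneous trees we also obtain a power rate of convergence. For the classical dyadic model this proves the conjecture of Barbato, Flandoli and Morandin that self-similar solutions attract all non-negative solutions. We also prove an Onsager-critical a priori bound and uniqueness of non-negative solutions on trees.

## 1. Introduction

Let $J$ be a tree with root $o$. For $j\in J$, let $|j|$ be its generation, $\bar\jmath$ its parent, $O_j$ the set of its children, and $T_j$ the subtree formed by $j$ and its descendants. Given coefficients $c_j>0$, the dyadic model of Katz and Pavlović [KP] is

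$$\dot X_j=c_jX_{\bar\jmath}^2-X_jB_j(X),\qquad B_j(x):=\sum_{k\in O_j}c_kx_k. \tag{1}$$

We set $x_{\bar o}=0$ for every vector $x$. A *solution* is a family of $C^1$ functions on $[0,\infty)$ satisfying (1), with non-negative initial datum in $\ell^2(J)$. Its energy is $E(t)=\|X(t)\|^2$, where $\|\cdot\|$ is the $\ell^2$ norm.

In the *homogeneous model*, each node has $N=2^{2\tilde\alpha}$ children, $c_j=2^{\alpha|j|}$, and
$$\lambda:=2^{\alpha-\tilde\alpha}>1.$$
The case $N=1$ is the classical dyadic model, which we call the *chain*.

### Previous results

- The main theorem of [BBFM] is the bound $E(t)\le C/t^2$ for the homogeneous model, and more generally when $1\le\#O_j\le N$. That paper also exhibits self-similar solutions $a/(t-t_0)$. It leaves uniqueness of solutions open. Later work on trees treats a stochastic version [Bi] and stationary solutions with node-dependent coefficients [BiM].
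- For the chain with $\lambda=2$, [BFM11] proves the same upper bound and lower bounds such as $\limsup tX_n(t)>0$ for large $n$. It classifies the self-similar solutions and conjectures that they attract the other solutions. It also asks whether a solution selects one of them or drifts among them. The conjecture is restated in [JL] and [Me].
- For the chain, uniqueness is proved in [BFM10, BM]. The latter also proves $\int_0^Tc_nX_n^3\,dt=O(n)$, which misses the Onsager-critical bound by a factor $n$.

To my knowledge, neither the conjecture nor the existence of $\lim t^2E(t)$ has been proved, even for the chain.

### New results

We use two hypotheses.

**(H1)** There are $N,\Lambda\ge1$ such that $1\le\#O_j\le N$ and $\Lambda^{-1}\le c_k/c_j\le\Lambda$ for all $j$ and all $k\in O_j$.

**(H2)** $K:=\sum_{n\ge0}\sigma_n^{1/3}<\infty$, where $\sigma_n:=\sum_{|j|=n}c_j^{-2}$.

Both hold in every case covered by the main theorem of [BBFM]. They remain true if the $c_j$ are multiplied by factors bounded above and below, and they pass to the subtrees $T_j$.

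A *profile* is a non-negative $a\in\ell^2(J)$ such that, for every $j$,

$$p_j:=B_j(a)-1\ge0,\qquad p_ja_j=c_ja_{\bar\jmath}^2. \tag{2}$$

A profile is nonzero, and $a/(t-t_0)$ satisfies (1) for $t>t_0$.

**Theorem A (exact asymptotics).** *Assume (H1) and (H2). There is exactly one profile $a$, and every solution with $X_o(0)>0$ satisfies*
$$\|tX(t)-a\|\to0\qquad(t\to\infty).$$

*For an arbitrary solution, let $R$ be the set of nodes $v$ such that $X_v(0)>0$ and $X_j(0)=0$ for all strict ancestors $j$ of $v$. Let $a^v$ be the profile of $T_v$, extended by zero. Then*
$$tX(t)\to\sum_{v\in R}a^v\ \text{ in }\ell^2,\qquad \lim_{t\to\infty}t^2E(t)=\sum_{v\in R}\|a^v\|^2.$$

*In the homogeneous model, $a_j\asymp2^{-(\alpha+2\tilde\alpha)|j|/3}$ and*
$$\lim_{t\to\infty}t^2E(t)=\|a\|^2\sum_{v\in R}4^{-\alpha|v|}.$$

Thus the limit is positive for every nonzero datum and depends only on its support. For $N=8$ and $\alpha=5/2$, the limit profile obeys the Kolmogorov law $2^{-11|j|/6}$ derived heuristically in [BBFM].

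**Theorem B (rate).** *In the homogeneous model, let $\xi>1$ solve $\xi^3-\xi=\lambda^2$, and put $\rho=2(\xi-1)$. For every solution with $X_o(0)>0$ there is $t_0\in\mathbb R$ such that, for all $0<r<\rho$,*
$$\Big\|X(t)-\frac a{t-t_0}\Big\|=O(t^{-1-r}),\qquad E(t)=\frac{\|a\|^2}{(t-t_0)^2}+O(t^{-2-r}).$$

One always has $\rho>3/5$. If $\lambda^2>15/8$, then $\rho>1$, so $t_0$ is unique and the solution selects a single self-similar solution. Throughout the physical range $1\le\alpha-\tilde\alpha\le5/2$ one has $\rho>3/2$. I do not claim that $\rho$ is optimal.

For other data, Theorem B applies on each $T_v$, $v\in R$, after rescaling time. On the chain $R$ has at most one element, so Theorems A and B answer both questions of [BFM11] for non-negative solutions.

**Theorem C (critical bound and uniqueness).** *Assume (H1) only. Each non-negative $\ell^2$ datum has exactly one solution. There is $M=M(N,\Lambda)$ such that*

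$$\sup_{n\ge0}\int_s^\infty\sum_{|j|=n}c_jX_j^3\,dt\le M\,E(s)\qquad(s\ge0). \tag{3}$$

**Remarks on the hypotheses.**

1. In the homogeneous setting (H2) is equivalent to $\alpha>\tilde\alpha$. On a chain with general coefficients, (H2) is necessary for a profile to exist. Indeed, (2) gives $c_na_{n-1}^2a_n=\sum_{m<n}a_m^2$, so $a_{n-1}^2+a_n^2\gtrsim c_n^{-2/3}$ for large $n$.
2. Non-negativity cannot be dropped on trees. In the homogeneous model with $N$ even, take $X_j=2^{-(\alpha+2\tilde\alpha)|j|/3}$ and change its sign on half of the subtrees $T_v$ with $|v|=1$. The result is a nonzero stationary $\ell^2$ solution of (1).
3. On the chain, [BM] shows that a sign-changing $\ell^2$ solution with positive first component and non-increasing energy becomes positive in finite time. Theorems A and B therefore apply to those solutions too.

### Method

The main new tool is the exact entropy identity (11). The entropy is suggested by Volterra's Lyapunov function, and the sign condition in (2) by saturated equilibria of Lotka–Volterra systems. The weights $2^{-|j|}$ come from the uniqueness proofs of [BFM10, BM]. Products of neighbouring modes were used in [Ch] to prove blow-up. Step 1 of Section 6 adapts the relative energy computation of [CFP].

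The letter $C$ denotes constants that may change from line to line.

## 2. The critical bound, uniqueness and decay

For $x\ge0$ define
$$A_n(x)=\sum_{|j|=n}c_jx_j^3,\qquad \Pi_n(x)=\sum_{|k|=n}c_kx_{\bar k}^2x_k,$$
$$P_n(x)=\sum_{|k|=n+1}x_{\bar k}x_k\big(B_{\bar k}(x)+B_k(x)\big).$$

We recall some standard facts from [BBFM, §3]. Solutions exist by the Arzelà–Ascoli theorem, since Galerkin truncations conserve energy. They stay non-negative by variation of constants. The partial energy $E_n=\sum_{|j|\le n}X_j^2$ satisfies $\dot E_n=-2\Pi_{n+1}(X)$. Hence $E_n$ and $E$ are non-increasing, and

$$2\int_s^\infty\Pi_n(X)\,dt\le E(s). \tag{4}$$

**Lemma 1.** *Under (H1) there is $C=C(N,\Lambda)$ such that, for $x\ge0$ and $0<\varepsilon\le1$,*
$$P_n\le C\varepsilon^{-1}(\Pi_{n+1}+\Pi_{n+2})+C\varepsilon(A_{n+1}+A_{n+2}).$$

*Proof.* The terms of $P_n$ are $c_lx_jx_kx_l$ and $c_ix_jx_kx_i$, where $|j|=n$, $k,l\in O_j$ and $i\in O_k$. Use
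$$x_jx_kx_l\le x_jx_k^2+x_jx_l^2,\qquad x_jx_kx_i\le x_j^2x_k+x_kx_i^2,$$
followed by $x_{\bar v}x_v^2\le\varepsilon^{-1}x_{\bar v}^2x_v+\varepsilon x_v^3$ for $v=k,l,i$. By (H1), the coefficients involved are comparable and each resulting term occurs a bounded number of times. ∎

**Proof of (3).** Equation (1) gives
$$\frac d{dt}\sum_{|k|=n+1}X_{\bar k}X_k\ge\Lambda^{-1}A_n(X)-P_n(X).$$
For $t\ge s$, the sum on the left lies between $0$ and $NE(s)$. Fix $T>s$ and put $I_n=\int_s^TA_n(X)\,dt$. By (4) and Lemma 1, with $\varepsilon$ small depending on $N$ and $\Lambda$,
$$I_n\le CE(s)+\frac{I_{n+1}+I_{n+2}}{4\Lambda^2}.$$
Iterating $m$ times gives
$$I_n\le2CE(s)+(2\Lambda^2)^{-m}\max_{i\le n+2m}I_i.$$
Since $I_i\le c_o\Lambda^iTE(s)^{3/2}$, the last term tends to zero as $m\to\infty$. Now let $T\to\infty$. ∎

**Proof of uniqueness.** For $x,y\ge0$ put
$$G_k(x,y)=c_k(x_{\bar k}^2-y_{\bar k}^2)(x_k-y_k),$$
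so that $G_o=0$. Telescoping and Young's inequality give

$$\Big|\sum_{|j|\le n}2^{-|j|}\Big(2G_j-\sum_{k\in O_j}G_k\Big)\Big|
=2^{-n}\Big|\sum_{|k|=n+1}G_k\Big|
\le C2^{-n}\sum_{i=n}^{n+1}\big(A_i(x)+A_i(y)\big). \tag{5}$$

Let $X,\tilde X$ be solutions with the same datum, and let $D=X-\tilde X$. With $G=G(X,\tilde X)$, equation (1) gives
$$\frac d{dt}D_j^2=2G_j-\sum_{k\in O_j}G_k-B_j(X+\tilde X)D_j^2.$$
By (3) and (5), $\sum_{|j|\le n}2^{-|j|}D_j(t)^2\le C2^{-n}E(0)$ for every $n$. Hence $D=0$, and Theorem C is proved. ∎

From now on assume (H2) as well, and put $K_n=\sum_{m\ge n}\sigma_m^{1/3}$. Hölder's inequality gives

$$\sum_{|j|=n}x_j^2\le\sigma_n^{1/3}A_n(x)^{2/3}. \tag{6}$$

By (3), (6) and Minkowski's inequality, with $E_{-1}=0$,

$$\|E-E_{n-1}\|_{L^{3/2}(s,\infty)}\le K_n\big(ME(s)\big)^{2/3}. \tag{7}$$

In particular $I(s):=\int_s^\infty E^{3/2}\,dt\le LE(s)$, where $L=MK^{3/2}$. Thus $I'\le-(I/L)^{3/2}$ almost everywhere, so $I(s)\le4L^3/s^2$. Since $E$ is non-increasing, $\frac t2E(t)^{3/2}\le I(t/2)$. Therefore

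$$E(t)\le32^{2/3}M^2K^3\,t^{-2}. \tag{8}$$

This already contains the main theorem of [BBFM].

## 3. Existence of a profile

**Lemma 2.** *A profile exists. Every profile satisfies $\sup_nA_n(a)<\infty$.*

*Proof.* The second statement is (3) applied to the solution $a/(1+t)$.

For existence, fix $m\ge2$. We define continuous, strictly increasing, unbounded maps $\Phi_j:[0,\infty)\to[0,\infty)$ for $|j|\le m$, by downward induction. If $|j|=m$, let $\Phi_j(x)=x$. If $|j|<m$, put
$$\psi_j(y)=\sum_{k\in O_j}c_k\Phi_k(y)-1.$$
On the half-line $\{y\ge0:\psi_j(y)\ge0\}$, the function $y\psi_j(y)$ increases continuously and strictly from $0$ to $\infty$. Let $\Phi_j(x)$ be the point of this half-line where it equals $c_jx^2$.

Starting from $a_{\bar o}=0$, set $a_j=\Phi_j(a_{\bar\jmath})$ for $|j|\le m$, and $a_j=0$ for $|j|>m$. Then (2) holds for $|j|<m$, and $a_j=a_{\bar\jmath}$ for $|j|=m$. Multiplying the equation in (2) by $a_j$ and summing gives

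$$\Pi_n(a)=\sum_{|j|<n}a_j^2\le\|a\|^2\qquad(n\le m). \tag{9}$$

The condition at generation $m$ gives $A_m=\Pi_m$ and $A_{m-1}\le\Lambda\Pi_m$. For $n\le m-2$ and $|k|=n+1$, (2) gives $c_ka_{\bar k}^3\le a_{\bar k}a_kB_k(a)$, and hence $A_n\le\Lambda P_n$.

Lemma 1 with small $\varepsilon$ now yields $\max_nA_n\le C\|a\|^2$, with $C$ independent of $m$. By (6), $\|a\|^2\le K(C\|a\|^2)^{2/3}$, so $\|a\|^2\le C^2K^3$.

Let $m\to\infty$ along a subsequence on which every component converges. The limit lies in $\ell^2$ by Fatou's lemma and satisfies (2). ∎

## 4. The entropy and convergence

Let $a$ be any profile, and suppose first that $X_o(0)>0$.

**Lemma 3.** *All $X_j(t)$ are positive for $t>0$. Moreover $X_j(1)\ge\exp(-C2^{|j|})$, with $C$ independent of $j$.*

*Proof.* Positivity follows from variation of constants, by induction on $|j|$.

Put $\omega=N\Lambda E(0)^{1/2}$, so that $B_k(X)\le\omega c_k$. Let $\mu_j>0$ be the minimum of $X_j$ on $[1-2^{-|j|},1]$. For $k\ne o$ we have $\dot X_k\ge c_k(\mu_{\bar k}^2-\omega X_k)$ on $[1-2^{1-|k|},1]$. Since $c_k\ge c_o\Lambda^{-|k|}$,
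$$\mu_k\ge\mu_{\bar k}^2\,\omega^{-1}\big(1-\exp(-\omega c_k2^{-|k|})\big)\ge\mu_{\bar k}^2e^{-C|k|}.$$
Thus
$$2^{-|k|}\log\mu_k\ge2^{-|\bar k|}\log\mu_{\bar k}-C|k|2^{-|k|}.$$
Sum this along the path from the root to $j$. ∎

Let $U(\tau)=e^\tau X(e^\tau)$, and write a prime for $d/d\tau$. By (8), $\|U\|$ is bounded. Also

$$U_j'=U_j+c_jU_{\bar\jmath}^2-U_jB_j(U). \tag{10}$$

Define
$$h_j=\frac{U_j^2-a_j^2}2-a_j^2\log\frac{U_j}{a_j}\ge0,\qquad H=\sum_j2^{-|j|}h_j,$$
with $h_j=U_j^2/2$ when $a_j=0$. Lemma 3 and $a\in\ell^2$ give $H(0)<\infty$.

**Lemma 4 (entropy identity).** *With $q_j=c_jU_{\bar\jmath}^2/U_j$ and $G=G(U,a)$,*

$$h_j'=2G_j-\sum_{k\in O_j}G_k-(p_j+q_j)(U_j-a_j)^2. \tag{11}$$

*Proof.* By (10), $U_j'/U_j=q_j-p_j-B_j(U-a)$. Hence
$$h_j'=(U_j^2-a_j^2)\frac{U_j'}{U_j}=(U_j^2-a_j^2)(q_j-p_j)-\sum_{k\in O_j}G_k.$$
Now multiply the identity
$$(U_j+a_j)(q_j-p_j)=2(q_jU_j-p_ja_j)-(p_j+q_j)(U_j-a_j)$$
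by $U_j-a_j$. By (2), $q_jU_j-p_ja_j=c_j(U_{\bar\jmath}^2-a_{\bar\jmath}^2)$, and (11) follows. ∎

Multiply (11) by $2^{-|j|}$, sum over $|j|\le n$, and integrate over $[0,T]$. By (3), $\int_0^TA_n(U)\,d\tau$ is bounded in $n$. So (5) shows that the $G$ terms vanish as $n\to\infty$. We obtain

$$H(T)+\int_0^T\sum_j2^{-|j|}(p_j+q_j)(U_j-a_j)^2\,d\tau=H(0). \tag{12}$$

### Convergence of each component

Since $U$ is bounded and $p_j\ge0$, (12) implies that each $h_j$ is bounded on $[0,\infty)$, and that
$$\int_0^\infty U_{\bar k}^2(U_k-a_k)^2\,d\tau<\infty\qquad(k\ne o).$$

Let $\tau_m\to\infty$. Each $U_j$ is bounded and, by (10), Lipschitz. Along a subsequence, every $U_j(\tau_m+\cdot)$ therefore converges locally uniformly to a function $V_j\ge0$, and $V$ solves (10) on $\mathbb R$. The integral bound gives
$$V_{\bar k}(V_k-a_k)\equiv0\qquad(k\ne o).$$
In particular $V_kB_k(V)=V_kB_k(a)$ for every $k$.

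Fix $j$ and a child $k$ of $j$. If $V_j(0)>0$, then $V_k=a_k$ near $\tau=0$, and there
$$0=V_k'=a_k+c_kV_j^2-a_kB_k(a)=c_k(V_j^2-a_j^2).$$
If $V_j(0)=0$, then $a_j=0$, because otherwise $h_j$ would be unbounded. In both cases $V_j(0)=a_j$. Thus $tX_j(t)\to a_j$ for every $j$.

The profile $a$ was arbitrary, and solutions with $X_o(0)>0$ exist. Hence the profile is unique.

### Arbitrary data and convergence in $\ell^2$

Let $X$ be any solution. By induction on the generation, $X_j\equiv0$ outside the disjoint union of the subtrees $T_v$, $v\in R$. On each such $T_v$, $X$ solves the model for that tree and has positive initial value at its root. Hence $tX(t)$ converges componentwise to $a^R:=\sum_{v\in R}a^v$. By (8) and Fatou's lemma, $a^R\in\ell^2$.

Fix $0<\theta<1$ and $n\ge1$. Monotonicity of the energies, Hölder's inequality, (7) and (8) give
$$E(t)\le\frac1{(1-\theta)t}\int_{\theta t}^tE(s)\,ds
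\le E_{n-1}(\theta t)+K_n\Big(\frac{ME(\theta t)}{(1-\theta)t}\Big)^{2/3}
\le E_{n-1}(\theta t)+\frac{C_\theta K_n}{t^2}.$$
Therefore
$$\limsup_{t\to\infty}t^2E(t)\le\theta^{-2}\|a^R\|^2+C_\theta K_n.$$
Let $n\to\infty$ and then $\theta\to1$, to get $\limsup\|tX(t)\|\le\|a^R\|$. Together with componentwise convergence, this gives $tX(t)\to a^R$ in $\ell^2$.

This proves Theorem A except for its last sentence, which we prove next.

## 5. The homogeneous profile

In the rest of the paper the model is homogeneous. By uniqueness, the profile is invariant under automorphisms of the rooted tree. We write $a_n,p_n,c_n$ for the values on generation $n$.

Scaling shows that $a^v_j=2^{-\alpha|v|}a_{|j|-|v|}$ on $T_v$. Hence $\|a^v\|^2=4^{-\alpha|v|}\|a\|^2$.

If $a_0$ were zero, the restriction of $a$ to $T_v$ with $|v|=1$ would be the profile of $T_v$. Then $a_{n+1}=2^{-\alpha}a_n$ for all $n$, so $a=0$, which is impossible. Thus $a_0>0$ and $p_0=0$.

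Lemma 2 and the identity in (9) give
$$N^nc_na_n^3\le C,\qquad N^nc_na_{n-1}^2a_n\ge a_0^2\quad(n\ge1).$$
Consequently

$$a_n\asymp(N^nc_n)^{-1/3},\qquad N^na_n^2\asymp\lambda^{-2n/3}. \tag{13}$$

This completes the proof of Theorem A. ∎

Theorem B needs finer information about the profile.

**Lemma 5.** *We have $2p_n-p_{n-1}\ge\rho$ for all $n\ge1$. If $\rho>1$, then*
$$\kappa:=\sum_{n\ge0}(-\tfrac12)^nN^na_n^2>0.$$

*Proof.* Put $b_n=Nc_na_n$, so that $b_n\asymp\lambda^{2n/3}$ by (13). Equation (2) becomes
$$b_1=1,\qquad b_{n+1}-1=p_n=\lambda^2b_{n-1}^2/b_n\quad(n\ge1).$$

We first show that $(\log b_n)_{n\ge0}$ is increasing and concave. Define
$$z_n=\log\frac{b_{n+1}}{\lambda^{2/3}b_n}\quad(n\ge0),\qquad \eta_n=-\log\Big(1-\frac1{b_{n+1}}\Big)>0\quad(n\ge1).$$
The recursion says that $2z_{n-1}+z_n=\eta_n$. Since $(z_n)$ is bounded,

$$z_{n-1}=\sum_{i\ge0}(-1)^i2^{-i-1}\eta_{n+i}. \tag{14}$$

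As $\eta_n\to0$, we get $z_n\to0$, and hence $\eta_{n+1}/\eta_n\to\lambda^{-2/3}<1$. So $(\eta_m)_{m\ge n}$ is decreasing and convex when $n$ is large.

Suppose this property holds for some $n\ge1$. Apply the alternating series test to (14) and to its first difference. It shows that $(z_m)_{m\ge n-1}$ is non-negative and non-increasing. Hence $(\log b_m)_{m\ge n-1}$ is increasing and concave. The function $s\mapsto-\log(1-e^{-s})$ is decreasing and convex on $(0,\infty)$. So, if $n\ge2$, the sequence $(\eta_m)_{m\ge n-1}$ is decreasing and convex. Downward induction proves the claim.

It follows that $(p_n)$ is increasing and that $b_2^2\ge b_1b_3=1+\lambda^2/b_2$. Thus $b_2\ge\xi$. Also
$$b_4=1+\lambda^2b_2^2/b_3\ge1+\lambda^2=\xi^2+(\xi-1)^2(\xi+1)\ge\xi^2.$$
The first assertion now follows case by case.

- For $n=1$, we have $2p_1-p_0=2(b_2-1)\ge\rho$.
- For $n=2$, note that $x\mapsto2\sqrt{xb_4}-x$ increases on $[0,b_4]$. Hence
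$$2p_2-p_1=2b_3-b_2-1\ge2\sqrt{b_2b_4}-b_2-1\ge2\xi^{3/2}-\xi-1\ge\rho.$$
- For $n\ge3$, we have $2p_n-p_{n-1}\ge p_3\ge\xi^2-1\ge\rho$.

Finally, the absolute ratio of consecutive terms in the series for $\kappa$ is
$$\frac{(b_{n+1}/b_n)^2}{2\lambda^2}\le\frac{(b_1/b_0)^2}{2\lambda^2}=\frac1{2p_1}\le\frac1\rho.$$
If $\rho>1$, the series alternates with strictly decreasing terms, so $\kappa>0$. ∎

## 6. Proof of Theorem B

Steps 1–3 use only that $X$ is a non-negative $\ell^2$ solution on some half-line and that $tX(t)\to a$ in $\ell^2$. They therefore apply to time translates of $X$ as well. Throughout, $\tau$ is large, and an inequality $f'\le g$ means that $f-\int g$ is non-increasing.

Put
$$u_j=\frac{U_j}{a_j}-1\ge-1,\qquad d_k=u_k-u_{\bar k}\quad(k\ne o),\qquad F_j=p_ja_j^2=c_ja_{\bar\jmath}^2a_j.$$
Then $F_o=0$, and terms containing this factor are omitted. Also $\sum_{k\in O_j}F_k=F_j+a_j^2$, and $F_j\asymp N^{-|j|}$ for $j\ne o$. Equation (10) becomes

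$$a_j^2u_j'=F_j\big((1+u_{\bar\jmath})^2-(1+u_j)\big)-(1+u_j)\sum_{k\in O_j}F_ku_k. \tag{15}$$

Separating the linear and quadratic terms gives

$$a_j^2u_j'=-a_j^2u_j-2F_jd_j-\sum_{k\in O_j}F_kd_k+g_j,\qquad g_j=F_ju_{\bar\jmath}^2-u_j\sum_{k\in O_j}F_ku_k. \tag{16}$$

Define
$$W=\|U-a\|^2,\qquad W_n=\sum_{|j|\le n}a_j^2u_j^2,\qquad w_n=N^{-n}\sum_{|j|=n}u_j^2,$$
$$\Delta_n=\sum_{|k|=n}F_kd_k^2,\qquad \Delta=\sum_{n\ge1}\Delta_n,\qquad Q=W+\Delta.$$
By Theorem A, $W\to0$.

The triangle inequality gives $\sqrt{w_n}\le\sqrt{w_{n-1}}+C\sqrt{\Delta_n}$. By Cauchy–Schwarz, $w_n\le C(n+1)Q$. Using (13) and the definition of $g_j$, we deduce

$$W-W_m\le\varepsilon_mQ,\qquad \sum_j2^{-|j|}|g_j|\le CQ, \tag{17}$$

where $\varepsilon_m=C\sum_{n>m}(n+1)\lambda^{-2n/3}\to0$.

### Step 1: relative energy

We claim that $Q$ is locally integrable and that

$$W'\le W-\Delta=2W-Q. \tag{18}$$

By (15), an edge $(\bar k,k)$ with $1\le|k|\le n$ contributes to $W_n'$ the amount
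$$-2F_ku_kd_k=F_k(u_{\bar k}^2-u_k^2-d_k^2).$$
Since $u_k\ge-1$, an edge with $|k|=n+1$ contributes
$$-2F_ku_{\bar k}(1+u_{\bar k})u_k\le F_k(u_{\bar k}^2-u_k^2+d_k^2).$$
Summing, and using $\sum_{k\in O_j}F_k=F_j+a_j^2$, we get

$$W_n'\le W_n-\sum_{m=1}^n\Delta_m+\Delta_{n+1}. \tag{19}$$

We have $\Delta_{n+1}\le C(w_n+w_{n+1})$. Moreover $u_j^2\le1+(U_j/a_j)^3$, so $w_n\le1+CA_n(U)$ by (13). By (3), the integrals of $\Delta_{n+1}$ over a fixed compact interval are therefore bounded in $n$.

Integrating (19) now shows that $\Delta$ is integrable on that interval. Hence $\int\Delta_{n+1}\to0$, and letting $n\to\infty$ in the integrated form of (19) proves (18).

### Step 2: alternating sums

Define
$$y_j=\sum_{k\in T_j}(-\tfrac12)^{|k|-|j|}a_k^2u_k,\qquad s_j=\frac12\sum_{k\in O_j}y_k,$$
so that $a_j^2u_j=y_j+s_j$. By (13), $\sum_{k\in T_j}a_k^2\le Ca_j^2$. Cauchy–Schwarz then gives, uniformly in $n$,

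$$\sum_{|j|=n}\frac{y_j^2+s_j^2}{a_j^2}\le CW. \tag{20}$$

Sum (16) over the nodes of $T_j$ up to generation $n$, with the weights that define $y_j$. The $d$ terms telescope to $-2F_jd_j$ plus a boundary term of size $O(2^{|j|-n}\sqrt\Delta)$. By (17) and Step 1, we can pass to the limit in $L^1_{\rm loc}$. Thus $y_j$ is locally absolutely continuous and

$$|y_j'+y_j+2F_jd_j|\le C2^{|j|}Q,\qquad\text{in particular}\quad |y_o'+y_o|\le CQ. \tag{21}$$

Let
$$Y_n=\sum_{1\le|j|\le n}2^{-|j|}\frac{y_j^2}{F_j}.$$
Summation by parts and the relation $a_j^2u_j=y_j+s_j$ give
$$\sum_{1\le|j|\le n}2^{-|j|}y_jd_j
=\sum_{1\le|j|\le n}2^{-|j|}\frac{y_j^2}{a_j^2}-\sum_{|j|<n}2^{-|j|}\frac{s_j^2}{a_j^2}
+2^{-n}\sum_{|j|=n}\frac{y_js_j}{a_j^2}-\frac{y_os_o}{a_o^2}.$$
In the first sum on the right, $1/a_j^2=p_j/F_j$. For the second, Cauchy–Schwarz gives
$$4s_j^2\le(1+p_j)a_j^2\sum_{k\in O_j}\frac{y_k^2}{F_k}.$$
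The last two terms are controlled by (20). Combining these facts with (21), we find
$$\tfrac12Y_n'\le-\sum_{1\le|k|\le n}(2p_k-p_{\bar k})2^{-|k|}\frac{y_k^2}{F_k}+C2^{-n}W+C|y_o|\sqrt W+C_n\sqrt W\,Q.$$
Lemma 5 therefore yields

$$Y_n'+2\rho Y_n\le C2^{-n}W+C|y_o|\sqrt W+C_n\sqrt W\,Q, \tag{22}$$

where only $C_n$ depends on $n$.

### Step 3: a combined functional

Fix $0<r<\rho$, and choose $m$ with $(2+2r)\varepsilon_m\le\frac12$. Since $a_j^2u_j=y_j+s_j$, we have $W_m\le C_m(Y_n+y_o^2)$ for every $n>m$. So (17) and (18) give
$$W'+2rW\le C_r(Y_n+y_o^2)-\tfrac12Q,$$
with $C_r$ independent of $n>m$.

Put $\delta=2(\rho-r)/C_r$ and $\mathcal L=Y_n+\delta W$. Add $\delta$ times the last inequality to (22). The three error terms in (22) are handled as follows.

- Fix $n>m$ so large that $C2^{-n}W\le\delta Q/12$.
- By Young's inequality, $C|y_o|\sqrt W\le\delta Q/12+C'y_o^2$.
- Since $W\to0$, we have $C_n\sqrt W\le\delta/12$ for large $\tau$.

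Thus, for large $\tau$,

$$\mathcal L'+2r\mathcal L\le Cy_o^2-\frac\delta4Q. \tag{23}$$

Suppose also that $r<1$. By (20) and (21),
$$(y_o^2)'+2ry_o^2\le-2(1-r)y_o^2+C\sqrt W\,Q.$$
Hence, for a sufficiently large constant $\Gamma$, the function $e^{2r\tau}(\mathcal L+\Gamma y_o^2)$ is eventually non-increasing. We conclude that

$$W=O(e^{-2r\tau})\qquad\text{for every }0<r<\min(1,\rho). \tag{24}$$

If $\rho\le1$, this is the norm estimate of Theorem B with $t_0=0$.

### Step 4: the choice of $t_0$

Assume $\rho>1$. By (18),

$$W=O(e^{-2\theta\tau})\quad\Longrightarrow\quad\int_\tau^{\tau+1}Q=O(e^{-2\theta\tau}). \tag{25}$$

By (24) we may take $\theta=3/4$, so $\int^\infty e^\tau Q\,d\tau<\infty$. Then (21) shows that $e^\tau y_o$ has a finite limit $\zeta$.

Let $\phi_j=(-\frac12)^{|j|}a_j$, so that $y_o=\langle\phi,U\rangle-\kappa$. We have shown that
$$\langle\phi,X(t)\rangle=\frac\kappa t+\frac\zeta{t^2}+o(t^{-2}).$$
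By Lemma 5, $\kappa>0$. Put $t_0=\zeta/\kappa$, and replace $X(t)$ by $X(t+t_0)$ for large $t$. For this solution $e^\tau y_o\to0$, so (21) gives
$$|y_o(\tau)|\le C\int_\tau^\infty e^{s-\tau}Q(s)\,ds.$$

Suppose $W=O(e^{-2\theta\tau})$ for some $\theta>1/2$. Then (25) gives $y_o=O(e^{-2\theta\tau})$. Inserting this in (23) gives $W=O(e^{-2r\tau})$ for every $r<\min(\rho,2\theta)$. Starting from (24), finitely many repetitions reach any given $r<\rho$.

For the original solution this says that $\|X(t+t_0)-a/t\|=O(t^{-1-r})$, which is the norm estimate of Theorem B. In both cases the estimate for $E(t)$ follows by expanding the square of the norm. ∎
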